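# Narrow cuts, bounded cocycles and superdiffusive random walks on groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random walk on an infinite finitely generated group travels a distance of order at least $\sqrt t$ in $t$ steps. Erschler conjectured that this order is never attained on a simple group or on a torsion group. We prove both conjectures for all groups without property FW, that is, for all groups acting on a CAT(0) cube complex with unbounded orbits. Such a group either has a finite-index subgroup mapping onto $\mathbb Z$, or its rate of escape divided by $\sqrt t$ tends to infinity. The proof uses the heat flow across a finite cut to build an equivariant harmonic map that is Lipschitz into $L^\infty$. For groups with property FW we obtain only a partial result, and the conjectures remain open there.

## 1. Introduction

Let $\Gamma$ be an infinite group, and let $\mu$ be a symmetric probability measure whose support $S$ is finite and generates $\Gamma$. Let $X_t=s_1\cdots s_t$ be the random walk with step law $\mu$. We write $|g|$ for the word length with respect to $S$, and put
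$$L(t)=\mathbb E|X_t|,\qquad p_*=\min_{s\in S}\mu(s).$$

Lee and Peres [LP] proved that $L(t)\ge c\sqrt t$ for some $c>0$. This order is attained on $\mathbb Z^d$ and on the lamplighter group $\mathbb Z_2\wr\mathbb Z$. Both are *virtually indicable*, meaning that a finite-index subgroup maps onto $\mathbb Z$. Simple groups and torsion groups are never virtually indicable, and Erschler [E, Conjectures 1.6 and 1.7] conjectured that on these groups $L(t)$ is always of strictly larger order than $\sqrt t$.

Our first theorem proves this under a geometric hypothesis. Say that $\Gamma$ has *narrow cuts* if there is a constant $K$ with the following property. For every $n$, there are a transitive right action of $\Gamma$ on a set $V$ and a subset $A\subseteq V$ such that
$$|A|\ge n,\qquad |V\setminus A|\ge n,\qquad |As\,\triangle\, A|\le K\quad\text{for all }s\in S. \tag{1}$$
This holds whenever some Schreier graph of $\Gamma$ has more than one end. The latter is equivalent to the existence of an action on a CAT(0) cube complex with unbounded orbits, and groups with no such action are said to have *property FW*; see [Sa, C].

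**Theorem 1.1.** *Suppose that $\Gamma$ has narrow cuts. Then either $\Gamma$ is virtually indicable, or*
$$\lim_{t\to\infty}\frac{L(t)}{\sqrt t}=\infty .$$

The conclusion concerns all large times, so it also excludes walks that are diffusive only along a subsequence. It cannot be strengthened to any fixed rate of divergence; see Proposition 4.1.

**Corollary 1.2.** *Let $\Gamma$ be an infinite, finitely generated group that is simple or torsion. Then $L(t)/\sqrt t\to\infty$ for every $\mu$ as above, in each of the following cases.*

1. *$\Gamma$ does not have property FW.*
2. *$\Gamma$ is a group of permutations of $\mathbb Z$ with bounded displacement.*
3. *$\Gamma$ is a group of bounded automorphisms of a regular rooted tree.*

The second case contains all infinite, finitely generated simple or torsion subgroups of topological full groups of minimal $\mathbb Z$-actions. Among them are the simple amenable groups of Juschenko and Monod [JM] and the simple torsion groups of Nekrashevych [N]. The third contains the torsion groups of Grigorchuk [G] and of Gupta and Sidki [GS].

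The method also applies to Schreier graphs whose cuts are large.

**Theorem 1.3.** *The conclusion of Theorem 1.1 holds if some Schreier graph of $\Gamma$ is quasi-isometric to $\mathbb Z^d$ with $d\ge1$.*

We do not settle Erschler's conjectures in full. Theorem 1.1 reduces them to groups with property FW, and Remark 2.4 shows where our argument stops.

The proofs start from the idea of [LP]. If $\Psi$ is a nonconstant equivariant harmonic map from $\Gamma$ to a Hilbert space, then $\Psi$ is Lipschitz and $\Psi(X_t)$ is a martingale. Hence $\Psi(X_t)$ moves a distance of order $\sqrt t$, and $X_t$ must move at least as far.

Suppose now that the Hilbert space is $L^2(\Omega)$, for a probability space on which $\Gamma$ acts. Suppose also that $\Psi(e)=0$ and that $\Psi$ is $B$-Lipschitz for the norm of $L^\infty(\Omega)$. Each point of $\Omega$ then gives a real martingale, and
$$|X_t|\ \ge\ \frac1B\max_{i\le N}\big|\Psi(X_t)(\omega_i)\big| .$$
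These martingales are all driven by the same walk. Nevertheless, when $\Gamma$ is amenable and not virtually indicable, they are asymptotically independent Gaussians for randomly chosen $\omega_i$. The maximum is then of order $\sqrt{t\log N}$, and $N$ is arbitrary. This is carried out in Section 2.

In Section 3 we construct such a map. A unit electrical current across the cut in (1) is at most $1$ on every edge, which gives the $L^\infty$ bound. The difficulty is that this current could have negligible energy on average. We show that if $L(t)=O(\sqrt t)$ along a subsequence, then the heat flow from $A$ singles out an almost invariant probability measure on $V$ under which the energy stays bounded below.

### 1.1. Related work

Shalom [Sh] introduced property $H_{\mathrm{FD}}$ and showed that infinite, finitely generated amenable groups with this property are virtually indicable. Erschler [E, Question 1.5] asked whether $L(t)\asymp\sqrt t$ implies $H_{\mathrm{FD}}$.

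The closest earlier result is due to Erschler and Ozawa [EO, Corollary 2.5]. They obtain $H_{\mathrm{FD}}$ when $\limsup_t\mathbb P(|X_t|\le\varepsilon\sqrt t)>0$ for *every* $\varepsilon>0$. A bound on $L(t)$ supplies this directly only for large $\varepsilon$. Erschler and Mitrofanov [EM] prove $H_{\mathrm{FD}}$ for amenable groups of finite Assouad–Nagata dimension. Erschler and Zheng [EZ] study the groups with $\liminf L(t)/\sqrt t<\infty$, which they call lacunary diffusive.

Several of our tools are borrowed. The tensor-square argument of Lemma 2.3, and its use with the martingale central limit theorem, come from Ozawa [O] and [EO]. The splitting of a cocycle into a martingale part and a negligible part goes back to Kipnis and Varadhan [KV]. Naor and Peres [NP] relate the rate of escape to cocycles in $L^p$. The gain from a maximum over many coordinates appears in the wreath-product examples of Brieussel and Zheng [BZ]. The heat flow from a set is used in [LP] to construct harmonic maps; here it serves to locate the energy of a given current.

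## 2. Escape rate from cocycles

In this section $\Gamma$ acts on the right on a standard probability space $(\Omega,\nu)$, preserving $\nu$. A *cocycle* is a measurable map $c:\Omega\times\Gamma\to\mathbb R$ such that
$$c(\omega,gh)=c(\omega,g)+c(\omega g,h)\quad\text{a.e.}$$
We put $B_p(c)=\max_{s\in S}\|c(\cdot,s)\|_{L^p(\nu)}$. The cocycle identity and the invariance of $\nu$ give
$$\|c(\cdot,g)\|_{L^p(\nu)}\le B_p(c)\,|g| . \tag{2}$$
We call $c$ *bounded* if $B_\infty(c)<\infty$.

The cocycles with $B_2(c)<\infty$ form a Hilbert space under
$$\|c\|^2=\sum_s\mu(s)\int c(\omega,s)^2\,d\nu(\omega).$$
It contains the *coboundaries* $d\chi(\omega,g)=\chi(\omega g)-\chi(\omega)$ with $\chi\in L^2(\nu)$. Since $c(\omega s,s^{-1})=-c(\omega,s)$ and $\mu$ is symmetric,
$$\langle c,d\chi\rangle=-2\int\chi(\omega)\sum_s\mu(s)c(\omega,s)\,d\nu(\omega).$$
So $c$ is orthogonal to all coboundaries exactly when it is *harmonic*, meaning that $\sum_s\mu(s)c(\omega,s)=0$ a.e. We call $c$ *essential* if it is not a limit of coboundaries. Every nonzero harmonic cocycle is essential.

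**Theorem 2.1.** *Suppose that $\Gamma$ is not virtually indicable and has an essential cocycle $c$ with*
$$\liminf_{p\to\infty}\frac{B_p(c)}{\sqrt p}=0 . \tag{3}$$
*Then $L(t)/\sqrt t\to\infty$. In particular, this holds if $\Gamma$ is not virtually indicable and has a bounded essential cocycle.*

We first record two standard facts. Let $TF(\omega)=\sum_s\mu(s)F(\omega s)$. This is a self-adjoint contraction of $L^2(\nu)$, and by strict convexity its fixed vectors are the invariant functions. We write $\bar F$ for the conditional expectation of $F$ given the invariant sets.

**Lemma 2.2.**

1. *If $r$ is a limit of coboundaries, then $\mathbb E\int r(\omega,X_t)^2\,d\nu=o(t)$.*
2. *If $F\in L^1(\nu)$, then $\frac1t\sum_{k<t}F(\omega X_k)\to\bar F(\omega)$ in $L^1(\nu\otimes\mathbb P)$.*

*Proof.* Since $1-\lambda^t\le t(1-\lambda)$ on $[-1,1]$,
$$\mathbb E\int d\chi(\omega,X_t)^2\,d\nu=2\langle\chi,(I-T^t)\chi\rangle\le 2t\langle\chi,(I-T)\chi\rangle=t\|d\chi\|^2 .$$
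By continuity, the inequality between the two ends holds for all limits of coboundaries. Write $r=d\chi+r'$ with $\|r'\|\le\varepsilon$. The $L^2(\nu\otimes\mathbb P)$ norm of $r(\omega,X_t)$ is then at most $2\|\chi\|_2+\varepsilon\sqrt t$. This proves the first assertion.

For the second, we may assume by density that $F\in L^2(\nu)$, and by subtracting $\bar F$ that $\bar F=0$. The squared $L^2$ norm of the average is $t^{-2}\sum_{k,l<t}\langle T^{|k-l|}F,F\rangle$. It tends to zero by the spectral theorem, because the spectral measure of $F$ has no atom at $1$. ∎

The next lemma is the only place where the algebraic hypothesis enters. For a harmonic cocycle $b$, define $q\in L^2(\nu\otimes\nu)$ by
$$q(\omega,\omega')=\sum_s\mu(s)\,b(\omega,s)\,b(\omega',s).$$
Let $\bar q$ be its conditional expectation given the sets invariant under the diagonal action on $\Omega^2$.

**Lemma 2.3.** *If $\Gamma$ is amenable and not virtually indicable, then $\bar q=0$.*

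*Proof.* Let $\pi(g)F(\omega)=F(\omega g)$ and $\Psi(g)=b(\cdot,g)\in L^2(\nu)$. Then $\Psi(gh)=\Psi(g)+\pi(g)\Psi(h)$ and $\sum_s\mu(s)\Psi(s)=0$.

The integral operator $J$ with kernel $\bar q$ is compact and self-adjoint, and it commutes with $\pi$. Moreover,
$$\sum_s\mu(s)\langle J\Psi(s),\Psi(s)\rangle=\langle\bar q,q\rangle=\|\bar q\|_2^2 .$$
Suppose that $\bar q\ne0$. Then $J$ has an eigenspace $W$, with nonzero eigenvalue, to which some $\Psi(s)$ is not orthogonal. The space $W$ is finite-dimensional and $\pi$-invariant.

Let $\Phi$ be the projection of $\Psi$ onto $W$. The formula $g\cdot v=\pi(g)v+\Phi(g)$ defines an isometric action of $\Gamma$ on $W$. Since $\Phi(X_t)$ is a martingale,
$$\mathbb E\|\Phi(X_t)\|^2=t\sum_s\mu(s)\|\Phi(s)\|^2\longrightarrow\infty .$$
So the image of $\Gamma$ in the isometry group of $W$ is infinite.

This image is finitely generated, linear and amenable, hence virtually solvable by the Tits alternative [T]. In the derived series of a solvable finite-index subgroup, the last term of finite index is finitely generated and has infinite abelianization. It therefore maps onto $\mathbb Z$, a contradiction. ∎

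*Proof of Theorem 2.1.* If $\Gamma$ is nonamenable, then $L(t)$ grows linearly [W, Proposition 8.2]. So assume that $\Gamma$ is amenable.

Write $c=b+r$, where $b\neq0$ is harmonic and $r$ is a limit of coboundaries. Put $m(\omega)=\sum_s\mu(s)b(\omega,s)^2$. For some $\delta>0$, the invariant set $\Omega_0=\{\bar m\ge\delta^2\}$ has positive measure. Condition $\nu$ on $\Omega_0$, and divide $c$, $b$ and $r$ by the invariant function $\sqrt{\bar m}$. This preserves harmonicity and limits of coboundaries, and it multiplies $B_p(c)$ by at most $1/(\delta\,\nu(\Omega_0))$. We may therefore assume that $\bar m\equiv1$.

Fix $N$, and sample $\omega_1,\dots,\omega_N$ from $\nu$, independently of each other and of the walk. The process
$$M_t=\big(b(\omega_i,X_t)\big)_{i\le N}$$
is a martingale in the filtration generated by the $\omega_i$ and the walk. Its increments $\big(b(\omega_iX_k,s_{k+1})\big)_{i\le N}$ are identically distributed and square integrable, so the Lindeberg condition holds.

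The conditional covariance matrix of this increment has diagonal entries $m(\omega_iX_k)$ and off-diagonal entries $q(\omega_iX_k,\omega_jX_k)$. Apply Lemma 2.2(2) to the actions on $\Omega$ and on $\Omega^2$, and use Lemma 2.3. The time averages of these matrices then converge in probability to the identity matrix.

Apply the martingale central limit theorem [Bi, Theorem 35.12] to linear combinations of the coordinates. It shows that $M_t/\sqrt t$ converges in law to a standard Gaussian vector $(Z_1,\dots,Z_N)$. By Lemma 2.2(1), the same holds with $c$ in place of $b$. Consequently, for a universal constant $c_0>0$,
$$\liminf_{t\to\infty}\frac1{\sqrt t}\,\mathbb E\max_{i\le N}|c(\omega_i,X_t)|\ \ge\ \mathbb E\max_{i\le N}|Z_i|\ \ge\ c_0\sqrt{\log N}. \tag{4}$$

On the other hand, for fixed $g$ and $p\ge 2$, Jensen's inequality and (2) give
$$\mathbb E\max_{i\le N}|c(\omega_i,g)|\le\Big(\sum_{i\le N}\mathbb E|c(\omega_i,g)|^p\Big)^{1/p}\le N^{1/p}B_p(c)\,|g| .$$
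Take $N=\lceil e^p\rceil$, so that $N^{1/p}\le e^2$. Averaging over $g=X_t$ and comparing with (4), we obtain
$$\liminf_{t\to\infty}\frac{L(t)}{\sqrt t}\ \ge\ \frac{c_0\sqrt p}{e^2B_p(c)} .$$
By (3), the right-hand side is unbounded in $p$. ∎

**Remark 2.4 (The Gaussian threshold).** Every infinite, finitely generated amenable group has an essential cocycle with $B_p(c)=O(\sqrt p)$. Indeed, take the equivariant harmonic map $\Psi$ of [LP], and evaluate a standard Gaussian process indexed by its Hilbert space at $\Psi(g)-\Psi(e)$. The full conjectures would follow if $O(\sqrt p)$ could be improved to $o(\sqrt p)$ whenever $\liminf L(t)/\sqrt t<\infty$. We do not know how to do this in general.

## 3. Bounded harmonic cocycles

All our cocycles will live on one compact space. For $B>0$, let
$$\Omega_B=\{w:\Gamma\to\mathbb R\ :\ w(e)=0,\ |w(gs)-w(g)|\le B\text{ for all }g\in\Gamma,\ s\in S\},$$
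with the topology of pointwise convergence. The group acts continuously on the right by $(w\cdot g)(h)=w(gh)-w(g)$. The formula $c(w,g)=w(g)$ defines a cocycle with $|c(w,s)|\le B$ for $s\in S$, which we call the *tautological* cocycle.

Suppose that $\Gamma$ acts on a set $V$, and that $u:V\to\mathbb R$ changes by at most $B$ along each edge $\{x,xs\}$. Then
$$w_x(g)=u(xg)-u(x) \tag{5}$$
defines a map $x\mapsto w_x$ from $V$ to $\Omega_B$ with $w_{xg}=w_x\cdot g$.

**Theorem 3.1.** *Suppose that $\Gamma$ has narrow cuts and that $\liminf_t L(t)/\sqrt t<\infty$. Then there is an invariant probability measure on $\Omega_{1/p_*}$ for which the tautological cocycle is harmonic and nonzero.*

Fix $t\ge1$, and take $V$ and $A$ as in (1). The number of vertices within distance $t$ of an edge joining $A$ to $V\setminus A$ is bounded in terms of $K$, $|S|$ and $t$. By taking $n$ large, we may therefore choose $a\in A$ and $a'\notin A$, each at distance more than $t$ from the opposite side.

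Let $P(x,y)=\mu\{s:xs=y\}$ be the symmetric transition matrix on $V$. Write $\nabla_sf(x)=f(xs)-f(x)$ and
$$\mathcal E(f,h)=\frac12\sum_{x\in V}\sum_{s\in S}\mu(s)\,\nabla_sf(x)\,\nabla_sh(x),\qquad \mathcal E(f)=\mathcal E(f,f).$$
In every use, one of the two gradients has finite support. If $f$ has finitely supported gradient, then $\mathcal E(f,h)=\langle(I-P)f,h\rangle$. If $f$ itself is finitely supported, this also equals $\langle f,(I-P)h\rangle$.

We begin with the classical bound on a unit current.

**Lemma 3.2.** *There is a function $u:V\to\mathbb R$ such that*
$$(I-P)u=\mathbf 1_{\{a\}}-\mathbf 1_{\{a'\}},\qquad |\nabla_su|\le 1/p_*\ \ (s\in S),\qquad \mathcal E(\mathbf 1_A,u)=1 .$$

*Proof.* Exhaust the Schreier graph by finite connected induced subgraphs containing $a$, $a'$ and all edges leaving $A$. In the $j$th subgraph, with conductances $P(x,y)$, let $u_j$ be the voltage of the unit current from $a$ to $a'$, normalized by $u_j(a)=0$.

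The total current leaving $A$ is $1$. Suppose that $x,y$ are adjacent and $u_j(x)>u_j(y)$. By the maximum principle, the set $\{u_j\ge u_j(x)\}$ contains $a$ but not $a'$. Every edge leaving this set carries current outward, and these currents sum to $1$. Hence $P(x,y)\big(u_j(x)-u_j(y)\big)\le1$.

Since $P(x,y)\ge p_*$ on edges, a subsequence of $\{u_j\}$ converges pointwise. Each of the three properties passes to the limit. ∎

Next we run the heat flow from $A$. Put
$$Q=\tfrac12(I+P),\qquad f=Q^t\mathbf 1_A,\qquad \ell=K\big(2L(t)+1\big).$$
Then $0\le f\le1$, and $f-\mathbf 1_A$ has finite support and vanishes at $a$ and $a'$.

**Lemma 3.3.** *We have $\|f-\mathbf 1_A\|_1\le\ell$ and $\mathcal E(f)\le 2\ell/t$.*

*Proof.* The triangle inequality gives $|Ag\,\triangle\,A|\le K|g|$ for all $g\in\Gamma$. Since $P^k\mathbf 1_A=\mathbb E\,\mathbf 1_{AX_k^{-1}}$, it follows that
$$\|P^k\mathbf 1_A-\mathbf 1_A\|_1\le KL(k).$$
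By [LP, Lemma 4.1], $L(k)\le2L(t)+1$ for all $k\le t$. As $Q^t$ is a convex combination of $P^0,\dots,P^t$, the first bound follows.

For the second, let $\rho=(I-P)\mathbf 1_A$, which is finitely supported, and put $e_k=\langle\rho,Q^k\mathbf 1_A\rangle$. The operator $Q$ is positive semidefinite on $\ell^2(V)$, so
$$e_k-e_{k+1}=\tfrac12\langle\rho,Q^k\rho\rangle\ge0 .$$
Also $\mathcal E(f)=\langle Q^t\rho,Q^t\mathbf 1_A\rangle=e_{2t}$ and $\sum_{k<t}Q^k\rho=2(\mathbf 1_A-f)$. Therefore
$$t\,\mathcal E(f)\le\sum_{k<t}e_k=2\langle\mathbf 1_A-f,\mathbf 1_A\rangle\le2\ell .\qquad∎$$

The main estimate says that $u$ has substantial energy where $f$ passes from $0$ to $1$. Define
$$\eta=f(1-f),\qquad m(x)=\sum_s\mu(s)\big(\nabla_su(x)\big)^2 .$$
The function $\eta$ is finitely supported and vanishes at $a$ and $a'$.

**Lemma 3.4.** *If $\ell\le p_*t/24$, then $\eta\neq0$ and*
$$\frac{\sum_x\eta(x)^2m(x)}{\|\eta\|_2^2}\ge\frac{t}{36\,\ell^2},\qquad\qquad \frac{\mathcal E(\eta)}{\|\eta\|_2^2}\le\frac{288\,\ell^2}{p_*^2\,t^2}.$$

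*Proof.* Let $\Theta(z)=3z^2-2z^3$. The function $\Theta\circ f-\mathbf 1_A$ is finitely supported and vanishes at $a$ and $a'$. Lemma 3.2 therefore gives
$$\mathcal E(\Theta\circ f,u)=\mathcal E(\mathbf 1_A,u)+\big\langle\Theta\circ f-\mathbf 1_A,(I-P)u\big\rangle=1 .$$
We have $\Theta'(z)=6z(1-z)$, and $z(1-z)$ is $1$-Lipschitz on $[0,1]$. Hence
$$|\nabla_s(\Theta\circ f)|\le6\,|\nabla_sf|\,\big(\eta+|\nabla_sf|\big).$$
Put $Y=\sum_x\eta(x)^2m(x)$. Using Cauchy–Schwarz, the bound $|\nabla_su|\le1/p_*$ and Lemma 3.3, we find
$$1\ \le\ 3\sqrt{2\,\mathcal E(f)\,Y}+\frac{6\,\mathcal E(f)}{p_*}\ \le\ 6\sqrt{\frac{\ell Y}{t}}+\frac{12\,\ell}{p_*t}.$$
The last term is at most $\frac12$, so
$$Y\ge\frac{t}{144\,\ell}. \tag{6}$$

Since $\eta\le\frac14$ and $\eta\le|f-\mathbf 1_A|$, we have $\|\eta\|_2^2\le\ell/4$. Together with (6), this gives the first inequality.

Since $m\le p_*^{-2}$, (6) also gives $\|\eta\|_2^2\ge p_*^2t/(144\ell)$. The second inequality follows, because $\mathcal E(\eta)\le\mathcal E(f)\le2\ell/t$. ∎

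*Proof of Theorem 3.1.* There are a constant $C$ and a sequence of times $t\to\infty$ along which $\ell\le C\sqrt t$. Lemma 3.4 applies at all large times in this sequence. For each of them, use (5) to define a probability measure on $\Omega_{1/p_*}$ by
$$\nu_t=\frac1{\|\eta\|_2^2}\sum_{x\in V}\eta(x)^2\,\delta_{w_x}.$$
The set $V$ and the functions $u,\eta$ may depend on $t$. Let $\nu$ be a weak subsequential limit of the $\nu_t$.

For $s\in S$, Cauchy–Schwarz and Lemma 3.4 give
$$\frac1{\|\eta\|_2^2}\sum_x\big|\eta(xs)^2-\eta(x)^2\big|\ \le\ \frac{2\|\nabla_s\eta\|_2}{\|\eta\|_2}\ \le\ 2\left(\frac{2\,\mathcal E(\eta)}{p_*\|\eta\|_2^2}\right)^{1/2}=O(t^{-1/2}).$$
So $\nu_t$ and its translate by $s$ are asymptotically equal in total variation. Thus $\nu$ is invariant.

The function $u$ is harmonic on the support of $\eta$. Each $\nu_t$, and hence $\nu$, is therefore carried by the closed set $\{w:\sum_s\mu(s)w(s)=0\}$. So the tautological cocycle is harmonic.

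Finally, $w\mapsto\sum_s\mu(s)w(s)^2$ is continuous and takes the value $m(x)$ at $w_x$. Lemma 3.4 yields
$$\|c\|^2=\int\sum_s\mu(s)\,w(s)^2\,d\nu(w)\ \ge\ \frac1{36\,C^2}>0 .\qquad∎$$

### 3.1. Euclidean Schreier graphs

When a Schreier graph has Euclidean coordinates, no assumption on $L(t)$ is needed.

**Theorem 3.5.** *If a Schreier graph of $\Gamma$ is quasi-isometric to $\mathbb Z^d$ with $d\ge1$, then $\Gamma$ has a bounded essential cocycle.*

*Proof.* Let $\Phi:V\to\mathbb Z^d$ be a quasi-isometry, and let $u$ be its first coordinate. Then $u$ changes by at most some constant $B$ along each edge.

Put $F_R=\Phi^{-1}([-R,R]^d)$. The fibers of $\Phi$ have bounded size and its image is coarsely dense. Hence $|F_R|\asymp R^d$ and $|F_Rs\,\triangle\,F_R|=O(R^{d-1})$. Push the uniform measure on $F_R$ to $\Omega_B$ by (5), and let $\nu$ be a weak subsequential limit as $R\to\infty$. It is invariant.

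Let $\chi$ be a continuous function on $\Omega_B$, and put $v(x)=u(x)+\chi(w_x)$. For each integer point $z\in[-R/2,R/2]^{d-1}$, apply a coarse inverse of $\Phi$ to the points $(k,z)$ with $|k|\le R/2$, and join consecutive images by geodesics. For large $R$, this gives at least a constant times $R^{d-1}$ paths in $F_R$. Together they use each edge a bounded number of times.

Along each path, $v$ changes by $R-O(1)$, since $\chi$ is bounded. Thus, for a constant $\kappa>0$ independent of $\chi$ and for all large $R$,
$$\frac1{|F_R|}\sum_{x\in F_R}\sum_s|\nabla_sv(x)|\ge\kappa .$$
Now $\nabla_sv(x)=(c+d\chi)(w_x,s)$, where $c$ is the tautological cocycle, and this is a continuous function of $w_x$. Passing to the limit gives
$$\sum_s\int|(c+d\chi)(w,s)|\,d\nu(w)\ge\kappa .$$
Continuous functions are dense in $L^2(\nu)$, so $c$ is at positive distance from the coboundaries. ∎

## 4. Applications

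*Proof of Theorems 1.1 and 1.3.* Assume that $\Gamma$ is not virtually indicable.

If $\Gamma$ has narrow cuts and $\liminf L(t)/\sqrt t<\infty$, then Theorem 3.1 gives a bounded essential cocycle. Theorem 2.1 then gives $L(t)/\sqrt t\to\infty$, a contradiction. This proves Theorem 1.1.

Theorem 1.3 follows from Theorems 3.5 and 2.1. ∎

### 4.1. Simple groups and torsion groups

*Proof of Corollary 1.2.* It suffices to find narrow cuts. In the first case, a Schreier graph with more than one end contains an infinite set with infinite complement and finite boundary. That set satisfies (1) for every $n$.

For the other two cases, note that a faithful action of an infinite, finitely generated group has orbits of unbounded size. This is because such a group has only finitely many subgroups of each finite index.

In the second case, suppose that each generator moves each integer by at most $D$. Take an orbit $V\subseteq\mathbb Z$ with at least $2n$ points. Choose $j$ so that $A=V\cap(-\infty,j]$ and $V\setminus A$ each have at least $n$ points. Then $As\,\triangle\,A\subseteq(j-D,j+D]$, so (1) holds with $K=2D$.

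In the third case, identify the tree with the finite words over an alphabet of size $d$. Boundedness means that there is a constant $D$ with the following property. For each $s\in S$ and each $k$, all but at most $D$ words $x$ of length $k$ satisfy $(xy)s=(xs)y$ for every word $y$.

Let $n\ge2$, and take an orbit $V$ with at least $(d+1)n$ points. Let $A_y$ be the set of words in $V$ that end with $y$, and choose a longest $y$ with $|A_y|\ge n$. The set $A_y$ is the union of $d$ sets $A_{iy}$, each with fewer than $n$ points. Hence $|A_y|\le dn$ and $|V\setminus A_y|\ge n$. Each generator moves at most $D$ points out of $A_y$, so (1) holds with $K=2D$. ∎

### 4.2. The rate of divergence

The following standard limiting argument shows that the conclusion of Theorem 1.1 admits no uniform rate.

**Proposition 4.1.** *For every function $\varphi(t)\to\infty$, there is an infinite, finitely generated torsion group with narrow cuts on which a simple random walk satisfies $L(t)\le\varphi(t)\sqrt t$ for infinitely many $t$.*

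*Proof.* We use Grigorchuk's groups $G_\xi$, indexed by $\xi\in\{0,1,2\}^{\mathbb N}$, with their four standard generators. We take the version of the family that depends continuously on $\xi$. The following facts are in [G] and [BG].

- The labeled ball of any fixed radius depends only on a bounded prefix of $\xi$.
- If each symbol occurs infinitely often in $\xi$, then $G_\xi$ is an infinite torsion group of bounded automorphisms of the binary tree.
- If $\xi$ is eventually constant, then $G_\xi$ is commensurable with a finite direct power of $\mathbb Z_2\wr\mathbb Z$.

We claim that $L(t)=O(\sqrt t)$ in the last case. Let $H$ be a common finite-index subgroup. The successive returns of the walk to $H$ form a random walk $\{Y_j\}$ whose step law is symmetric and has exponential tails. In each lamplighter factor, the word length of $Y_j$ is at most a constant times one plus the sum of the largest base displacement and the longest step so far. Doob's inequality gives $\mathbb E\max_{j\le t}|Y_j|=O(\sqrt t)$. The longest of the first $t+1$ excursions from $H$ has expected length $O(\log t)$. This proves the claim.

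Now build $\xi$ in stages. Append $012$ to the current prefix, and consider its continuation by zeros. By the claim, the resulting group satisfies $L(t)\le\varphi(t)\sqrt t$ at some time $t$ larger than all times chosen earlier. Append enough zeros to determine the labeled ball of radius $t$, and hence $L(t)$, and repeat.

The limiting sequence contains each symbol infinitely often. Its group has narrow cuts by Section 4.1. ∎

We end with the case left open. Every virtually indicable group has a two-ended Schreier graph. By Theorem 1.1, a positive answer to the following question is therefore equivalent to the statement that every infinite lacunary diffusive group is virtually indicable.

**Question 4.2.** Does $L(t)/\sqrt t\to\infty$ on every infinite, finitely generated group with property FW?
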